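\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{rem}[equation]{Remark}
\newtheorem{prop}[equation]{Proposition}
\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}

\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\G{\Gamma}
\newcommand\bG{\mathbf G}
\newcommand\cA{\mathcal A}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}

\begin{document}

\title{On the uniform growth and rapid decay\\ of smooth automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller and Schmid proved that smooth cusp forms of moderate growth have uniform moderate growth, and that they
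decay rapidly on Siegel sets and on certain larger sets. Casselman suggested that the first assertion should not
require cuspidality. We prove this for all arithmetic groups, congruence or not, and for all lattices in semisimple
groups with finite center and without compact factors. In the arithmetic case we then extend the decay theorems of
Miller and Schmid to the difference between an arbitrary smooth form and its constant terms. Moderate growth can be
weakened to subexponential growth, and the bounds depend only on the restriction of the form to one fixed compact
set.
\vspace{12pt}

\noindent {\bf Keywords:} Smooth automorphic forms, uniform moderate growth, rapid decay, constant terms, Hecke
operators.
\end{abstract}

\section{Introduction}\label{sec:intro}

Far out in a cusp, an automorphic form is very close to one of its constant terms. The rapid decay of cusp forms is
the best known case of this principle. Its proof trades derivatives for decay, and therefore needs {\em uniform}
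moderate growth: all derivatives of the form must be bounded by multiples of one and the same power of the norm.
For $K$-finite forms, uniformity is a consequence of moderate growth \cite{HC}. For smooth forms that are not
$K$-finite it is normally made part of the definition, as in \cite{GZ}.

Miller and Schmid \cite{MS} showed that smooth {\em cusp} forms need no such assumption. Their theorems A\,--\,D
assert that a smooth cusp form of moderate growth decays rapidly on Siegel sets, and on the larger sets that occur
in Rankin-Selberg integrals. They also record a suggestion of Casselman, that moderate growth might imply uniform
moderate growth for all smooth automorphic forms, and leave it open. This question is what stands between their
theorems and the noncuspidal case. We answer it here, in a quantitative form that also sharpens the results for
cusp forms.

We work in the setting of \cite{MS}. Thus $G$ is a finite cover of the group of real points of a reductive
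$\Q$-group, its identity component has compact center, and $\G\subset G$ is arithmetic. A {\em smooth form} shall
mean a function $F\in C^\infty(\G\backslash G)$ annihilated by an ideal $I$ of finite codimension in $Z(\fg)$, the
center of the complexified enveloping algebra $U(\fg)$. The term implies neither $K$-finiteness nor any growth
condition. We fix a linear norm $\|\ \|$ on $G$.\medskip

\noindent{\bf Theorem A.\ } Every smooth form of moderate growth has uniform moderate growth. The same is true if
$\G$ is any lattice in a connected semisimple Lie group with finite center and without compact factors.\medskip

Let $P=M\!\cdot\! A\!\cdot\! N$ be a minimal $\Q$-parabolic subgroup, which we suppose to be proper, and let
$A^+\subset A$ be the closed positive chamber. For $a\in A^+$ we write $\theta(a)$ for the largest value $a^\alpha$
of a simple root $\alpha$ on $a$. We say that $F$ has {\em subexponential growth} if
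\begin{equation}\label{subexp}
|F(ag)|\ \le\ C\,e^{\epsilon\,\theta(a)}\qquad(a\in A^+,\ g\in S)
\end{equation}
for every choice of $P$ and $A$, every compact $S\subset G$ and every $\epsilon>0$, with $C$ depending on these
data. This is much weaker than moderate growth. Let $|\nabla^nF|$ denote the size of the right derivatives of $F$ of
order $n$, and $\|F\|_{n,D}$ the $C^n$ norm of $F$ on a compact set $D$.\medskip

\noindent{\bf Theorem B.\ } For each $I$ there exist a compact set $D\subset G$, integers $k,r\ge0$ and a constant
$C$, such that every smooth form $F$ of subexponential growth annihilated by $I$ satisfies
\[
g\in G\,,\ \ n\ge0\ \ \ \Longrightarrow\ \ \ |\nabla^nF(g)|\ \le\ C\,\|F\|_{n+k,D}\,\|g\|^{r}\,.
\]

In the next two statements $F$ and $D$ are as in theorem B, and $k$ has been increased by a fixed amount. We write
$F_Q$ for the constant term of $F$ along a $\Q$-parabolic subgroup $Q$, and $P_\alpha\supset P$ for the maximal
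$\Q$-parabolic subgroup attached to the simple root $\alpha$.\medskip

\noindent{\bf Theorem C.\ } For every compact $S\subset G$ there is a constant $B$, independent of $F$ and of
$n\ge 0$, such that
\[
a\in A^+,\ a^\alpha=\theta(a),\ g\in S\ \ \Longrightarrow\ \
|(F-F_{P_\alpha})(ag)|\,\le\, B^{n+1}\|F\|_{n+k,D}\,\theta(a)^{-n}.
\]

Away from Siegel sets the relevant constant term varies with the point, so we introduce
\begin{equation}\label{flat}
F^\flat(g)\ =\ {\inf}_Q\ |F(g)-F_Q(g)|\,,
\end{equation}
where $Q$ runs over the maximal proper $\Q$-parabolic subgroups. If $F$ is cuspidal, then $F^\flat=|F|$. Let
$P_1=M_1\!\cdot\! A_1\!\cdot\! N_1$ be a $\Q$-parabolic subgroup containing $P$, with $M_1\supset M$ and
$A_1\subset A$, and put $\delta_1(p)=|\det(\Ad p|_{\fn_1})|$.\medskip

\noindent{\bf Theorem D.\ } There exists $c>0$, and for every compact $S\subset G$ a constant $B$, both independent
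of $F$ and of $n\ge0$, such that for all $g\in S$,
\[
\begin{aligned}
m\in M,\ n_1\in N_1,\ a\in M_1\cap A\ \ &\Longrightarrow\ \
F^\flat(m\,n_1\,a\,g)\le B^{n+1}\|F\|_{n+k,D}\,\|a\|^{-cn},\\
p\in P_1\ \ &\Longrightarrow\ \ F^\flat(p\,g)\le B^{n+1}\|F\|_{n+k,D}\,\delta_1(p)^{-cn}.
\end{aligned}
\]

For cusp forms of moderate growth, theorem C gives theorem A of \cite{MS}, and theorem D gives theorems B, C and D
of that paper. The growth hypothesis cannot be relaxed to exponential growth, even for cusp forms. Indeed $j-744$
is a smooth form for $SL(2,\Z)$ whose constant term vanishes, and it grows like $e^{2\pi\theta(a)}$. Since the
dependence on $n$ is explicit, forms that are real analytic near $D$ approach their constant terms exponentially
fast; see remark \ref{rem:analytic}.

The heart of the matter is the inequality of theorem B for $K$-finite automorphic forms, with constants that do not
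depend on the $K$-type. In $\Q$-rank at least two we obtain it from Hecke operators. The idea that Hecke finiteness
controls growth is due to Averbuch \cite{Av}, and it underlies the treatment of cusp forms in \cite[\S6]{MS}. For
congruence subgroups, theorem A can in fact be deduced from Averbuch's result together with Harish-Chandra's
finiteness theorem. We give a direct argument, and use Raghunathan's theorem on the congruence kernel to reach
noncongruence subgroups and covering groups. In rank one there may be no useful Hecke operators, and a new argument
is needed. We multiply the form by a matrix coefficient of a finite dimensional representation. By a theorem of
Kostant the product is still $Z(\fg)$-finite, which makes the Casimir operator small on it. Oscillation along the
unipotent radical, on the other hand, makes the Casimir operator large high in the cusp. The two effects are
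compatible only if the form is controlled by its values lower down.

We do not know whether $D$ can be taken to be the closure of an arbitrarily small open set, nor what the best value
of $k$ is in rank one. If $G$ has no $\Q$-simple factor of $\Q$-rank one, our proof gives $k=0$ in theorem B.

The paper is arranged as follows. Section \ref{sec:siegel} states theorem \ref{thm:uniform}, which contains theorems
A and B, and derives theorem C from it. Theorem D is deduced in section \ref{sec:main}. Sections \ref{sec:rankone}
and \ref{sec:hecke} establish the basic inequality in rank one and in higher rank, respectively, and section
\ref{sec:uniform} completes the proof of theorem \ref{thm:uniform}. The appendix derives the consequence of
Raghunathan's theorem that we use.

\section{Rapid decay on Siegel sets}\label{sec:siegel}

We fix a maximal compact subgroup $K\subset G$ and a $K$-invariant inner product on $\fg$. We take it to be given on
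$[\fg,\fg]$ by the Killing form and the Cartan involution, with the center orthogonal to $[\fg,\fg]$. Let $\|g\|$ be
the operator norm of $\Ad g$, so that $\|g\|=\|g^{-1}\|\ge1$. Any other linear norm lies between multiples of two
positive powers of this one. Elements of $U(\fg)$ act on functions by right differentiation. With $\{X_i\}$ an
orthonormal basis of $\fg$, we set
\[
|\nabla^nf|\,=\,\max_{i_1,\dots,i_n}|X_{i_1}\cdots X_{i_n}f|\,,\qquad
\|f\|_{n,D}\,=\,\max_{j\le n}\,\max_D\,|\nabla^jf|\,.
\]
A function has moderate growth if it is bounded by a multiple of some $\|g\|^r$, and uniform moderate growth if a
single $r$ serves for all its derivatives. The symbols $\ll$, $\gg$ denote inequalities up to a positive constant
factor.

The ideal $I$ may always be replaced by a smaller one, so we suppose it to be $\Ad G$-stable. The space of functions
annihilated by $I$ is then stable under left and right translation, and under $U(\fg)$. We write $\cA_I$ for the
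space of $K$-finite smooth forms of moderate growth annihilated by $I$. These are automorphic forms in the classical
sense. Each has uniform moderate growth, and $\cA_I$ is a $(\fg,K)$-module \cite{HC}.

Let $P=M\!\cdot\!A\!\cdot\!N$ be a minimal $\Q$-parabolic subgroup, with $A$ the identity component of a maximal
$\Q$-split torus. The set $\Delta$ of simple roots is a basis of $\fa^*$, and $A^+$ is defined by $a^\alpha\ge1$,
$\alpha\in\Delta$. There is a positive integer $b$ such that
\begin{equation}\label{thetanorm}
\theta(a)\ \le\ \|a\|\ \ll\ \theta(a)^b\qquad(a\in A^+)\,.
\end{equation}
By a {\em Siegel set} we shall mean a set $A^+S$, for any choice of $P$ and $A$, with $S\subset G$ compact. For
compact $S_0\subset M\!\cdot\!N$,
\begin{equation}\label{contract}
\text{the sets $a^{-1}S_0\,a$, with $a\in A^+$, lie in a fixed compact set.}
\end{equation}
Hence every generalized Siegel set in the sense of \cite{MS} is contained in one of ours. By reduction theory
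\cite{Borel}, the $\G$-translates of finitely many Siegel sets cover $G$.

If a distribution on $G$ is annihilated by $I$, its isotypic components under right translation by $K$ are real
analytic functions, by elliptic regularity.

\begin{thm}\label{thm:uniform}
For each $I$ there exist a compact set $D\subset G$, integers $k,r\ge0$ and a constant $C$ with the following
property. Let $F$ be a left $\G$-invariant distribution on $G$, annihilated by $I$. Suppose that $F$ is smooth on a
neighborhood of $D$, and that each $K$-isotypic component of $F$ has subexponential growth. Then $F$ is smooth on
$G$, and
\[
|\nabla^nF(g)|\ \le\ C\,\|F\|_{n+k,D}\,\|g\|^r\qquad(g\in G,\ n\ge0)\,.
\]
With ``moderate'' in place of ``subexponential'', the same holds for every lattice in a connected semisimple Lie
group with finite center and without compact factors.
\end{thm}

Both growth conditions pass from a function to its isotypic components, so this implies theorems A and B. No
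uniformity is required of the growth of the components. In particular, wherever the growth condition is superfluous
for $K$-finite forms, a question raised by Miatello and Wallach \cite{MiW}, it is superfluous for smooth forms.

The proof occupies sections \ref{sec:rankone}\,--\,\ref{sec:uniform}. It uses two classical lemmas (cf.\ \cite{HC},
\cite[I.2]{MW}), which we prove in order to keep track of the constants. If $Q$ is a $\Q$-parabolic subgroup with
unipotent radical $N_Q$, and if $f$ is left invariant under $\G\cap N_Q$, then $f_Q(g)$ denotes the mean of $f(ug)$
over $u\in(\G\cap N_Q)\backslash N_Q$. The unipotent radical $N_\alpha$ of $P_\alpha$ corresponds to the positive
roots that involve $\alpha$.

\begin{lem}\label{lem:poincare}
Given a Siegel set $A^+S$ and $\alpha\in\Delta$, there exist $B>0$ and a compact $S'\subset G$ such that every
smooth, left $(\G\cap N_\alpha)$-invariant function $f$ satisfies
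\[
|(f-f_{P_\alpha})(ag)|\ \le\ 2\,(B\,a^{-\alpha})^n\,\max_{aS'}|\nabla^nf|\qquad(a\in A^+,\ g\in S,\ n\ge0)\,.
\]
\end{lem}

\begin{proof}
Let $\{Y_j\}$ be a basis of the Lie algebra of $N_\alpha$, viewed as vector fields on the compact connected manifold
$(\G\cap N_\alpha)\backslash N_\alpha$. A smooth function $\psi$ of mean zero on this manifold satisfies
$\max|\psi|\le B_0\max_j\max|Y_j\psi|$, and the $Y_j\psi$ again have mean zero. We apply this $n$ times to
$\psi(u)=(f-f_{P_\alpha})(uag)$. On $f(uag)$, the field $Y_j$ acts as right differentiation of $f$ by
$\Ad(ag)^{-1}Y_j$, a vector of length $\ll a^{-\alpha}$. Finally $u$ can be confined to a compact set, and then
$uag\in aS'$ by (\ref{contract}).
\end{proof}

\begin{lem}\label{lem:ode}
Let $Q\supset P$ be a $\Q$-parabolic subgroup with split component $A_Q\subset A$. There exist $C$ and $r$ such that
every smooth, left $N_Q$-invariant function $f$ annihilated by $I$ satisfies
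\[
|f(ax)|\ \le\ C\,\|a\|^r\,\|x\|^r\,\max_{j\le r}|\nabla^jf(x)|\qquad(a\in A_Q,\ x\in G)\,.
\]
\end{lem}

\begin{proof}
Let $\fl$ be the centralizer of $\fa_Q$ in $\fg$. The Harish-Chandra homomorphism $\mu:Z(\fg)\to Z(\fl)$ satisfies
$z-\mu(z)\in\fn_Q\,U(\fg)$, so $\mu(I)$ annihilates the function $l\mapsto f(lx)$ on the Levi subgroup. Since
$Z(\fl)$ is a finite module over the image of $\mu$, the ideal $\mu(I)Z(\fl)$ has finite codimension. It therefore
contains a monic polynomial in each member of a basis of $\fa_Q$. Thus $a\mapsto f(ax)$ satisfies a fixed ordinary
differential equation with constant coefficients in each coordinate of $\log a$. Consequently it is bounded by a
power of $\|a\|$ times finitely many of its derivatives at $a=e$. These are right derivatives of $f$ at $x$, in the
directions $\Ad(x^{-1})\fa_Q$.
\end{proof}

\noindent{\it Proof\/} of theorem C.\ \ We apply lemma \ref{lem:poincare} with $n+br$ in place of $n$. By theorem
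\ref{thm:uniform} and (\ref{thetanorm}),
\[
\max_{aS'}|\nabla^{n+br}F|\ \ll\ \theta(a)^{br}\,\|F\|_{n+br+k,D}\,,
\]
uniformly in $n$ and $F$. As $a^\alpha=\theta(a)$, the assertion follows with $k+br$ in place of $k$.\qed

\begin{rem}\label{rem:analytic}\rm
If $F$ is real analytic near $D$, then $\|F\|_{n+k,D}\le R^{n+1}n!$ for some $R$. Choosing
$n=\lfloor\theta(a)/(eBR)\rfloor$ in theorem C, we find that $|(F-F_{P_\alpha})(ag)|\ll e^{-c\,\theta(a)}$ for some
$c>0$. For $K$-finite cusp forms, the passage from analyticity to exponential decay goes back to Bernstein; see
Kr\"otz and Opdam \cite{KO}, who give explicit rates for Maass forms.
\end{rem}

\section{The main theorems}\label{sec:main}

Theorem D combines a single bound, valid on all of $G$, with lower bounds for the quantity
$\|x\|_\G=\min_{\gamma\in\G}\|\gamma x\|$. We keep $F$, $D$ and $k$ as in theorem C.

\begin{thm}\label{thm:global}
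There is a constant $B$, independent of $F$ and $n\ge0$, such that
\[
F^\flat(x)\ \le\ B^{n+1}\,\|F\|_{n+k,D}\,\|x\|_\G^{-n/b}\qquad(x\in G)\,.
\]
\end{thm}

\begin{proof}
Since $F_{\gamma Q\gamma^{-1}}(\gamma x)=F_Q(x)$ for $\gamma\in\G$, both sides are left $\G$-invariant. We may
therefore suppose that $x=ag$ lies in one of finitely many Siegel sets. There $\|x\|_\G\ll\theta(a)^b$, and theorem
C applies.
\end{proof}

The next lemma does not depend on theorem \ref{thm:uniform}. The use of rational highest weight vectors in its proof
follows \cite[\S3]{MS}.

\begin{lem}\label{lem:height}
There exists $c>0$ such that, for $g$ in any fixed compact set,\newline
{\rm a)} $\|m\,n_1\,a\,g\|_\G\gg\|a\|^c$ for $m\in M$, $n_1\in N_1$, $a\in M_1\cap A$\,;\newline
{\rm b)} $\|p\,g\|_\G\gg\delta_1(p)^c$ for $p\in P_1$\,.
\end{lem}

\begin{proof}
Let $v\ne0$ be a rational vector in $\wedge^d\fg$. Its $\G$-orbit lies in a lattice, so
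$1\ll|\gamma v|\le\|\gamma x\|^d\,|x^{-1}v|$ for all $\gamma\in\G$ and $x\in G$. Hence
\begin{equation}\label{lower}
\|x\|_\G^{\,\dim\fg}\ \gg\ |x^{-1}v|^{-1}.
\end{equation}
Taking for $v$ a generator of $\wedge^{\rm top}\fn_1$ gives b). For a), we choose a positive system among the roots
of $\fa$ in $\fm_1$ for which $a$ is dominant. Together with $\fn_1$, its root spaces span the nilradical $\fn'$ of
one of the finitely many minimal $\Q$-parabolic subgroups containing $A$. A rational generator $v$ of
$\wedge^{\rm top}\fn'$ is fixed by $N_1$, and by $M$ up to sign. Since $a\in M_1$ has determinant one on $\fn_1$, it
multiplies $v$ by $\prod_\beta\max(1,a^\beta)^{\dim\fg^\beta}$, with $\beta$ running over the roots in $\fm_1$. These
roots span the dual of $\fm_1\cap\fa$ and occur in opposite pairs, so the product is $\gg$ a positive power of
$\|a\|$. Now (\ref{lower}) gives a).
\end{proof}

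Theorem D follows from theorem \ref{thm:global} and lemma \ref{lem:height}.

\section{Cusps of rank one}\label{sec:rankone}

We shall say that the pair $(G,\G)$ is {\em controlled} if for each $I$ there exist a compact set $D$, integers
$k,r\ge0$ and a constant $C$ such that
\begin{equation}\label{control}
|F(g)|\ \le\ C\,\|F\|_{k,D}\,\|g\|^r\qquad\text{for all $F\in\cA_I$ and $g\in G$}\,.
\end{equation}
In this section and the next, implied constants never depend on $F$.

Let $G$ be connected and semisimple, with finite center. We suppose either that $\G$ is arithmetic of $\Q$-rank one,
or that $G$ is simple of real rank one and $\G$ is any lattice which is not cocompact. By \cite{Borel} and
\cite{GR}, respectively, there are finitely many parabolic subgroups $P=M\!\cdot\!A\!\cdot\!N$, with $\dim A=1$, and
a compact set $S$, such that the sets $\G A^+S$ cover $G$. For each of them, $\G\cap N$ is cocompact in $N$, and
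$\G\cap MN$ is cocompact in $MN$ and has discrete image in $M$. Lemmas \ref{lem:poincare} and \ref{lem:ode} hold for
these $P$, with the same proofs.

\begin{prop}\label{prop:rankone}
Under these hypotheses, $(G,\G)$ is controlled.
\end{prop}

We fix one of the groups $P$, and parametrize $A$ so that the simple root takes the value $e^t$ on $a_t$. Let
$E=\wedge^{\dim\fn}\fg_\C$, and let $v\in E$ be a unit vector spanning $\wedge^{\rm top}\fn$. Then $MN$ fixes $v$ up
to sign, and $a_tv=e^{\kappa t}v$ with $\kappa>0$. The function
\[
\phi\,:\,G\to E\,,\qquad\phi(g)\,=\,g^{-1}v\,,
\]
has length $e^{-\kappa t}$ on $NMa_tK$. This exhibits $t$ as a smooth function on $G$, whose derivatives of each
positive order are bounded. Let $\Lambda$ be the stabilizer of $v$ in $\G\cap MN$, a subgroup of index at most two.
Both $\phi$ and $t$ descend to $\Lambda\backslash G$, where $t$ is proper. In the coordinates $g=n\,m\,a_t\,x$, the
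invariant measure on $\Lambda\backslash G$ is
\begin{equation}\label{measure}
e^{-\kappa t}\,dn\,dm\,dt\,dx\,,\qquad n\in(\G\cap N)\backslash N,\ \ m\in\mathcal F,\ \ t\in\R,\ \ x\in K\,,
\end{equation}
with $\mathcal F\subset M$ relatively compact. We write $\|\ \|_2$ for the corresponding $L^2$ norm.

Let $\mathcal D$ denote the class of smooth functions on $\Lambda\backslash G$ which are supported in $\{t\ge0\}$
and are bounded together with each of their derivatives. They may take values in a finite dimensional Hilbert space,
and $u\phi$ then stands for $u\otimes\phi$. The set $\{t\ge0\}$ has finite volume, so $\fg$ acts on $\mathcal D$ by
skew symmetric operators. The Casimir operator $\Omega=\sum_iX_iX^i$, with $\{X^i\}$ dual to $\{X_i\}$ under the
Killing form, is therefore symmetric on $\mathcal D$. We need one upper and one lower bound for it.

\begin{lem}\label{lem:upper}
For each monic polynomial $q$ of degree $d\ge1$ there is a constant $C_q$ such that
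$\|\Omega w\|_2\le C_q\big(\|w\|_2+\|q(\Omega)w\|_2\big)$ for all $w\in\mathcal D$.
\end{lem}

\begin{proof}
By symmetry, the numbers $b_j=\|\Omega^jw\|_2$ satisfy $b_j^2\le b_{j-1}b_{j+1}$. Hence
$b_j\le b_0^{1-j/d}\,b_d^{\,j/d}\le\epsilon\,b_d+C_\epsilon\,b_0$ for $j<d$ and any $\epsilon>0$. For small
$\epsilon$ this gives $b_d\le2\|q(\Omega)w\|_2+C\,b_0$, and $b_1\le b_0+b_d$.
\end{proof}

\begin{lem}\label{lem:lowerbd}
There exist $c_0,C_0>0$ such that, for every $T\ge0$ and every $u\in\mathcal D$ which is supported in $\{t\ge T\}$
and satisfies $u_P=0$,
\[
\|\,\Omega(u\phi)-(\Omega u)\phi\,\|_2\ \ge\ (c_0\,e^T-C_0)\,\|u\phi\|_2\,.
\]
\end{lem}

\begin{proof}
By the Leibniz rule,
\[
\Omega(u\phi)-(\Omega u)\phi\ =\ 2\,W+u\,\Omega\phi\,,\qquad W={\textstyle\sum}_i\,(X_iu)\,(X^i\phi)\,.
\]
The right derivative of $\phi$ along $X$ is $-X\cdot\phi(g)$, so $|\Omega\phi|\le C_0|\phi|$. It remains to show that
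$\|W\|_2\gg e^T\|u\phi\|_2$, and for this we may suppose $u$ scalar valued.

Write $g=p\,x$, with $p=n\,m\,a_t$ and $x\in K$ as in (\ref{measure}). Define $\zeta\in\fg_\C^*$ by
\[
\zeta(Y)\ =\ \tfrac{d}{ds}\,u(p\,\exp(sY)\,x)\big|_{s=0}\qquad(Y\in\fg)\,,
\]
and let $Z\in\fg_\C$ correspond to $\zeta$ under the Killing form. The sum defining $W$ does not depend on the pair
of dual bases. Computing it with $\Ad(x^{-1})X_i$ and $\Ad(x^{-1})X^i$, we find
\[
W(g)\ =\ \pm\,e^{-\kappa t}\,x^{-1}Z\,v\,,\qquad\text{so}\qquad|W(g)|\,=\,|\phi(g)|\;|Zv|\,.
\]
If $Zv=0$, then $Z$ normalizes $\fn_\C$. It then lies in the complexified Lie algebra of $P$, which is orthogonal to
$\fn$, so $\zeta$ vanishes on $\fn$. The linear map $\zeta\mapsto\zeta|_\fn$ thus factors through $\zeta\mapsto Zv$,
and $\|\zeta|_\fn\|\ll|Zv|$.

The derivative of the function $n\mapsto u(n\,m\,a_t\,x)$ along $Y\in\fn$ equals $\zeta(\Ad(ma_t)^{-1}Y)$. For
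$m\in\mathcal F$ and $t\ge0$, the gradient of this function is therefore $\ll e^{-t}\,|W|/|\phi|$. Its mean is zero
because $u_P=0$, and $|\phi|$ does not depend on $n$. The Poincar\'e inequality on $(\G\cap N)\backslash N$ now gives
\[
\int|u\phi|^2\,dn\ \ll\ e^{-2t}\int|W|^2\,dn\,.
\]
Integration over $m$, $x$ and $t\ge T$ finishes the proof.
\end{proof}

\noindent{\it Proof\/} of proposition \ref{prop:rankone}.\ \ Let $F\in\cA_I$ and $f=F-F_P$. The function $f$ is left
$\Lambda$-invariant, is annihilated by $I$, and satisfies $f_P=0$. The region $\{t\ge0\}$ is contained in the
$\Lambda$-translates of a Siegel set, and $F$ has uniform moderate growth. By lemma \ref{lem:poincare}, $f$ and each
of its derivatives are bounded on this region. We use this only qualitatively, to know that the functions below
belong to $\mathcal D$.

The ideal $I$ contains a monic polynomial in $\Omega$, of some degree $d\ge1$. The vector
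$\mathbf f=(f,\Omega f,\dots,\Omega^{d-1}f)$ then satisfies $\Omega\mathbf f=\Xi\,\mathbf f$, with a matrix $\Xi$
that depends only on $I$.

Next we recall Kostant's theorem \cite[theorem 5.1]{Kostant}. If a $\fg$-module $V$ has infinitesimal character
$\chi_\lambda$, and if $E'$ is a finite dimensional module with weights $\mu_1,\dots,\mu_s$, then
$\prod_i(z-\chi_{\lambda+\mu_i}(z))$ annihilates $V\otimes E'$, for each $z\in Z(\fg)$. The module $V_I$ of all smooth
functions annihilated by $I$ has a finite filtration whose quotients have infinitesimal characters. Hence
$V_I\otimes E^*$ is annihilated by $q(\Omega)$, for some monic polynomial $q$ of positive degree. The map
$V_I\otimes E^*\to C^\infty(G)$, $\psi\otimes\eta\mapsto\psi\,\langle\eta,\phi\rangle$, is $\fg$-equivariant, so
\[
q(\Omega)(\mathbf f\phi)\ =\ 0\,.
\]

We now fix $T\ge0$ so large that
\begin{equation}\label{chooseT}
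c_0\,e^T\ \ge\ C_0+C_q+\|\Xi\|+1\,.
\end{equation}
This choice does not involve $F$. Let $\chi$ be a smooth function of $t$, equal to $0$ for $t\le T$ and to $1$ for
$t\ge T+1$, and put $u=\chi\mathbf f$. Then $u$ and $u\phi$ lie in $\mathcal D$, and $u_P=0$. The two functions
$(\Omega u-\Xi u)\phi$ and $q(\Omega)(u\phi)$ result from $f$ by applying fixed differential operators, whose
coefficients are supported in the compact subset $\{T\le t\le T+1\}$ of $\Lambda\backslash G$. Their $L^2$ norms are
therefore $\ll\|F\|_{k,D}$, for suitable $k$ and $D$. Lemmas \ref{lem:lowerbd} and \ref{lem:upper} give
\[
(c_0e^T-C_0)\|u\phi\|_2\ \le\ \|\Omega(u\phi)\|_2+\|(\Omega u)\phi\|_2\ \le\
(C_q+\|\Xi\|)\,\|u\phi\|_2+C\,\|F\|_{k,D}\,.
\]
Because of (\ref{chooseT}), we conclude that
\begin{equation}\label{L2}
\int_{\{t\ge T+1\}}|F-F_P|^2\,e^{-2\kappa t}\,dg\ \ll\ \|F\|_{k,D}^2\qquad(F\in\cA_I)\,.
\end{equation}

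It remains to make this bound pointwise; in doing so we enlarge $k$, $r$ and $D$ as necessary. Let $S_0$ be a compact
neighborhood of the identity such that $|t(gs)-t(g)|\le1$ for $g\in G$, $s\in S_0$. The fibers of the map
$gS_0\to\Lambda\backslash G$ have at most $\#(\G\cap gS_0S_0^{-1}g^{-1})$ elements. This number is $\ll$ a power of
$\|g\|$, since $\G$ is discrete and the volume of $\{\|x\|\le R\}$ grows polynomially in $R$. Also
$e^{\kappa t(g)}\le\|g\|^{\dim\fn}$. We apply (\ref{L2}) to the derivatives of $F$ of order at most $\dim G$, which
lie in $\cA_I$, and use Sobolev's inequality on $gS_0$. The result is
\[
|(F-F_P)(g)|\ \ll\ \|F\|_{k,D}\,\|g\|^r\qquad\text{if\, $t(g)\ge T+2$}\,.
\]
Lemma \ref{lem:ode} bounds $F_P$ on $A^+S$ in the same way, and the part of $A^+S$ where $t\le T+2$ is compact. Thus
$|F(a_ts)|\ll\|F\|_{k,D}\,e^{rt}$ for $t\ge0$ and $s\in S$.

Finally let $g=\gamma\,a_t\,s$, with $\gamma\in\G$. Fix a nontrivial element $\exp Y$ of $\G\cap N$. Since $\G$ is
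discrete,
\[
1\ \ll\ |\Ad(\gamma)Y|\ \le\ \|g\|\;|\Ad(a_ts)^{-1}Y|\ \ll\ \|g\|\,e^{-t}.
\]
Hence (\ref{control}) holds on $\G A^+S$, and these sets cover $G$.\qed

\section{Hecke averaging}\label{sec:hecke}

In this section $\bG$ is a simply connected, almost $\Q$-simple matrix group of $\Q$-rank at least two, and $G$ is a
connected finite cover of $\bG(\R)$. We write $G_\Q$ and $G_\Z$ for the inverse images of $\bG(\Q)$ and $\bG(\Z)$,
and put $K_\ell=\bG(\Z_\ell)$ for each prime $\ell$. In $\ell$-adic statements, an element of $G_\Q$ stands for its
image in $\bG(\Q)$.

\begin{prop}\label{prop:hecke}
For every arithmetic subgroup $\G$, the pair $(G,\G)$ is controlled, with $k=0$.
\end{prop}

The following lemma is proved in the appendix.

\begin{lem}\label{lem:csp}
The group $\G\cap G_\Z$ has a subgroup $\G'$ of finite index with the following property. For each $\Q$-cocharacter
$\lambda$ of $\bG$ and each sufficiently large prime $p$, there exists $t\in G_\Q$, lying over a positive power of
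$\lambda(p)$, such that $t\in K_\ell$ for all $\ell\ne p$, and $t^m\,\G'\,t^{-m}\cap G_\Z\subset\G'$ for all $m\ge1$.
\end{lem}

Forms for $\G$ are forms for $\G'$, so we may suppose that $\G=\G'$.

We begin by defining a height function. Let $d=\dim\fn$, and let $L\subset\wedge^d\fg$ be the $d$-th exterior power
of the lattice of integral matrices in $\fg$. For each minimal $\Q$-parabolic subgroup $P'$, let $v_{P'}$ be a
primitive vector of $L$ spanning the top exterior power of its nilradical. We set
\[
h_{P'}(g)\,=\,|g^{-1}v_{P'}|^{-1}\,,\qquad h(g)\,=\,{\max}_{P'}\,h_{P'}(g)\,.
\]
The maximum exists because $L$ is discrete, and $h(g)\ll\|g\|^d$. For $\delta\in G_\Q$, define
$\nu(\delta,P')\in\Q_{>0}$ by $\delta\,v_{P'}=\pm\,\nu(\delta,P')\,v_{\delta P'\delta^{-1}}$. Then
\begin{equation}\label{cocycle}
h_{\delta P'\delta^{-1}}(\delta g)\ =\ \nu(\delta,P')\,h_{P'}(g)\,.
\end{equation}
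In particular $h$ is left $\G$-invariant. On a Siegel set, $h(ag)\ge h_P(ag)\gg a^{2\rho}\ge\theta(a)$, where $2\rho$
is the character by which $P$ acts on $v_P$. The sets $\{h\le R\}$ are therefore relatively compact modulo $\G$.

We fix a Siegel set $A^+S$ and a simple root $\alpha$, and put $Q=P_\alpha$.

\begin{lem}\label{lem:other}
If $y=ag\in A^+S$ and $P'\not\subset Q$, then $h_{P'}(y)\ll a^{-\alpha}\,h(y)$, uniformly in $P'$.
\end{lem}

\begin{proof}
The weights of $A$ in $\wedge^d\fg$ have the form $2\rho-\sum_{\beta\in\Delta}n_\beta\beta$, with integers
$n_\beta\ge0$. Vectors of a weight with $n_\alpha=0$ are divisible by $\wedge^{\rm top}\fn_Q$. If only such weights
occurred in $v_{P'}$, the nilradical of $P'$ would contain $\fn_Q$, and taking orthogonal complements would give
$P'\subset Q$. So $v_{P'}$ has a nonzero component with $n_\alpha\ge1$. The weight spaces are rational, so nonzero
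components of vectors of $L$ have length $\gg1$. Hence $|y^{-1}v_{P'}|\gg a^{\alpha-2\rho}$.
\end{proof}

Let $\lambda$ be a cocharacter of the split torus underlying $A$ which is positive on $\alpha$ and vanishes on the
other simple roots. Its centralizer $\mathbf M_\lambda$ is a Levi component of $Q$. We choose a maximal $\Q$-torus
$\mathbf T$ containing the split torus, and then, by Chebotarev's theorem, a large prime $p$ at which $\mathbf T$
splits. Then $\bG$ and $\mathbf M_\lambda$ are split reductive groups over $\Z_p$, with maximal torus $\mathbf T$. Let
$t$ be given by lemma \ref{lem:csp}, and let $\kappa$ now denote the determinant of $t$ on $\fn_Q$, a positive power
of $p$. Since $t$ acts trivially on the Lie algebra of $\mathbf M_\lambda$,
\begin{equation}\label{eigen}
P'\subset Q\ \ \ \Longrightarrow\ \ \ t\,v_{P'}\,=\,\kappa\,v_{P'}\,.
\end{equation}

\begin{lem}\label{lem:top}
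Let $m\ge0$ and $\delta\in\G t^m\G$. For every $P'$, the number $\nu(\delta,P')$ is a power of $p$ and does not
exceed $\kappa^m$. If it equals $\kappa^m$ and $P'\subset Q$, then $\delta\in\G t^m$.
\end{lem}

\begin{proof}
We may suppose $m\ge1$. Since $\delta\in K_\ell$ for $\ell\ne p$, the number $\nu(\delta,P')$ is the exact power of
$p$ dividing $\delta v_{P'}$. Choose a Borel subgroup $\mathbf T\mathbf U$ over $\Q_p$ inside $P$, and write
$t^m=\mu(p)$, with $\mu$ a positive multiple of $\lambda$. Then $\mu$ is dominant. We use the standard relation between
the Cartan and Iwasawa decompositions (\cite[4.4.4]{BT}; see also \cite[\S3]{Gross}). If
$K_p\,\mu(p)K_p$ meets $K_p\,\mu'(p)\mathbf U(\Q_p)$, then $\mu'$ lies in the convex hull of the Weyl group orbit of
$\mu$. For $\mu'=\mu$, the intersection equals $K_p\,\mu(p)$.

By the Iwasawa decomposition, $v_{P'}$ is a unit multiple of $w\,v_P$ for some $w\in K_p$. If $P'\subset Q$, then $P'$
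is conjugate to $P$ under $\mathbf M_\lambda(\Q)$, and we can take $w\in\mathbf M_\lambda(\Z_p)$. Choose $\mu'$ so that
$\delta w\in K_p\,\mu'(p)\mathbf U(\Q_p)$. Then
\[
\nu(\delta,P')\ =\ p^{\langle2\rho,\mu'\rangle}\ \le\ p^{\langle2\rho,\mu\rangle}\ =\ \kappa^m,
\]
because $\mu-\mu'$ is a nonnegative combination of simple coroots. The character $2\rho$ vanishes on the simple
coroots of the centralizer of $A$, and is positive on the others. In the case of equality, $\mu-\mu'$ is therefore a
combination of coroots of this centralizer. These are orthogonal to $\mu$ for a Weyl group invariant inner product,
so $|\mu'|^2=|\mu|^2+|\mu-\mu'|^2$. As $|\mu'|\le|\mu|$, we get $\mu'=\mu$, and hence $\delta w\in K_p\,t^m$.

If moreover $P'\subset Q$, then $w$ commutes with $t$, so $\delta t^{-m}\in K_p$. It follows that
$\delta t^{-m}\in G_\Z$. Writing $\delta=\gamma\,t^m\gamma'$, we see that $t^m\gamma't^{-m}\in G_\Z$. By lemma
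\ref{lem:csp} this element lies in $\G$, so $\delta\in\G t^m$.
\end{proof}

\noindent{\it Proof\/} of proposition \ref{prop:hecke}.\ \ By Harish-Chandra's finiteness theorem, each $K$-type has
finite multiplicity in $\cA_I$; see \cite[theorem 1]{HC}, and \cite[I.2.17]{MW} for covering groups. An admissible
$(\fg,K)$-module annihilated by $I$ has finite length \cite[corollary 7.207]{KV}. It is then generated by finitely
many isotypic subspaces, so its endomorphism algebra is finite dimensional. The Hecke operators
\[
T_jF(x)\ =\ {\sum}_{\delta\in\G\backslash\G t^j\G}\ F(\delta x)\qquad(j\ge0)
\]
are endomorphisms of $\cA_I$. For some $m\ge1$ they therefore satisfy a relation $T_m=\sum_{j<m}c_jT_j$ on $\cA_I$.

Let $y=ag\in A^+S$ and $x=t^{-m}y$. The relation expresses $F(y)=F(t^mx)$ as a fixed finite linear combination of
values $F(\delta x)$, where either $\delta\in\G t^j\G$ with $j<m$, or $\delta\in\G t^m\G$ and $\delta\notin\G t^m$. We
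claim that all these points satisfy $h(\delta x)\le h(y)/2$, once $a^\alpha$ exceeds a fixed bound. By
(\ref{cocycle}),
\[
h(\delta x)\ =\ {\max}_{P'}\ \nu(\delta,P')\,h_{P'}(x)\,.
\]
If $P'\subset Q$, then $h_{P'}(x)=\kappa^{-m}h_{P'}(y)$ by (\ref{eigen}), and $\nu(\delta,P')\le\kappa^m/p$ by lemma
\ref{lem:top}. The product is at most $h(y)/p$. If $P'\not\subset Q$, then $P''=t^mP't^{-m}$ is not contained in $Q$
either. The numbers $\nu(t^m,P')$ are bounded below, because $t^mL$ is commensurable with $L$. Hence (\ref{cocycle})
and lemmas \ref{lem:top} and \ref{lem:other} give
\[
\nu(\delta,P')\,h_{P'}(x)\ \ll\ h_{P''}(y)\ \ll\ a^{-\alpha}\,h(y)\,.
\]
This proves the claim.

We carry out this construction for each simple root, and for each of finitely many Siegel sets whose $\G$-translates
cover $G$. On a Siegel set, $h(ag)$ can be large only if some $a^\alpha$ is large. Thus there exist $R,C\ge1$ such
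that, for all $F\in\cA_I$ and $y\in G$,
\[
h(y)>R\ \ \ \Longrightarrow\ \ \ |F(y)|\ \le\ C\,\sup\,\{\,|F(y')|\ \mid\ h(y')\le h(y)/2\,\}\,.
\]
Choose a compact set $D$ with $\{h\le R\}\subset\G D$. Iteration gives
$|F(y)|\le C^{1+\log_2h(y)}\max_D|F|$ whenever $h(y)>R$. Since $h(y)\ll\|y\|^d$, this is (\ref{control}) with
$k=0$.\qed

\section{Uniform moderate growth}\label{sec:uniform}

Two steps remain before the proof of theorem \ref{thm:uniform}. The first combines the preceding sections.

\begin{prop}\label{prop:all}
Every pair $(G,\G)$ occurring in theorem {\rm\ref{thm:uniform}} is controlled.
\end{prop}

\begin{proof}
It suffices to prove (\ref{control}) for a subgroup of finite index in $\G$, or after lifting to a finite cover of
$G$. We may also replace $G$ by its identity component: $K$ meets every component, and $\cA_I$ is stable under right
translation by $K$. If $\G\backslash G$ is compact, (\ref{control}) is trivial.

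A product of two controlled pairs $(G_i,\G_i)$ is controlled. Indeed, let $F\in\cA_I$ and $I_i=I\cap Z(\fg_i)$. For
fixed $g_2$, the function $F(\,\cdot\,,g_2)$ lies in $\cA_{I_1}$. Its value at $g_1$ is thus $\ll\|g_1\|^{r_1}$ times
the maximum of the $|XF(x,g_2)|$, with $x\in D_1$ and $X\in U(\fg_1)$ a monomial of degree at most $k_1$. Each
$XF(x,\,\cdot\,)$ lies in $\cA_{I_2}$, and we obtain (\ref{control}) with $D=D_1\times D_2$ and $k=k_1+k_2$.

In the arithmetic case, these reductions leave only a simply connected, almost $\Q$-simple, isotropic group and its
connected finite covers. Proposition \ref{prop:rankone} or \ref{prop:hecke} applies to these. For a general lattice
they leave only irreducible lattices that are not cocompact \cite[5.22]{Ragbook}. In real rank one, proposition
\ref{prop:rankone} applies. In higher real rank such a lattice is arithmetic, for a $\Q$-structure on a group
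isogenous to $G$, by the theorem of Margulis \cite[chapter IX]{Margulis}.
\end{proof}

The second step concerns a single $K$-finite function, with $\G$ arithmetic. For $SL(2,\R)$ it is a familiar
consequence of the Fourier expansion. The general proof uses analyticity in the same way as remark
\ref{rem:analytic}.

\begin{lem}\label{lem:subexp}
A $K$-finite smooth form $F$ of subexponential growth has moderate growth.
\end{lem}

\begin{proof}
By lemma \ref{lem:height}\,a) with $P_1=G$, it suffices to bound $F$ by a power of $\|a\|$ on each Siegel set $A^+S$.
Being $K$-finite and $Z(\fg)$-finite, $F$ is annihilated by a monic polynomial in $\sum_iX_i^2$. This operator is
elliptic, real analytic and left invariant. By the interior analytic estimates for elliptic equations, there exist
$R$ and a compact set $S_0$ such that all its solutions $f$ satisfy
\begin{equation}\label{cauchy}
|\nabla^nf(x)|\ \le\ R^{n+1}\,n!\ \max_{xS_0}|f|\qquad(x\in G,\ n\ge0)\,.
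\end{equation}

The maps $e_\alpha:f\mapsto f_{P_\alpha}$ are commuting projections on the space of left $(\G\cap N)$-invariant
smooth functions. They commute with $U(\fg)$, and by (\ref{contract}) they preserve the condition (\ref{subexp}) for
the given $P$ and $A$. We have
\[
F\ =\ \sum_{\Theta\subset\Delta}f_\Theta\,,\qquad
f_\Theta\ =\ \prod_{\alpha\in\Theta}e_\alpha\prod_{\alpha\notin\Theta}(1-e_\alpha)\,F\,.
\]
Fix $\Theta$, and factor $a\in A^+$ as $a'a''$, where the simple roots outside $\Theta$ are trivial on $a'$ and those
in $\Theta$ are trivial on $a''$. If $a''\ne e$, then $\theta(a'')=(a'')^\alpha$ for some $\alpha\notin\Theta$, and
$e_\alpha f_\Theta=0$. Lemma \ref{lem:poincare} and (\ref{cauchy}), with $n=\lfloor\theta(a'')/(eBR)\rfloor$, give
\[
|f_\Theta(a''g)|\ \ll\ e^{-\theta(a'')/(eBR)}\,\max_{a''S'S_0}|f_\Theta|\qquad(g\in S)\,.
\]
By (\ref{subexp}), the right hand side is bounded. Since $S$ is arbitrary, (\ref{cauchy}) shows that each derivative
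of $f_\Theta$ is bounded at the points $a''g$ as well. Now $f_\Theta$ is left invariant under the unipotent radical of
$\bigcap_{\alpha\in\Theta}P_\alpha$, and $a'$ lies in the split component of this group. Lemma \ref{lem:ode}, with
$x=a''g$, bounds $f_\Theta(ag)$ by a multiple of a power of $\|a\|$.
\end{proof}

\noindent{\it Proof\/} of theorem \ref{thm:uniform}.\ \ We take $D$, $k$, $r$ and $C$ from (\ref{control}), and
enlarge $D$ so that $DK=D$. By hypothesis, and by lemma \ref{lem:subexp} in the arithmetic case, the $K$-isotypic
components of $F$ lie in $\cA_I$. Enumerate the $K$-types, and let $F_j$ be the sum of the first $j$ components. Then
$F_j\to F$ in the sense of distributions. Moreover $F$ is smooth on a right $K$-invariant open neighborhood of $D$,
and there its Fourier series with respect to $K$ converges in the $C^\infty$ topology.

All derivatives of $F_i-F_j$ lie in $\cA_I$, so (\ref{control}) gives
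\[
|\nabla^n(F_i-F_j)(g)|\ \le\ C\,\|F_i-F_j\|_{n+k,D}\,\|g\|^r\,.
\]
The sequence $F_j$ therefore converges in $C^\infty(G)$, and its limit $F$ is smooth. In the same way,
$|\nabla^nF_j(g)|\le C\,\|F_j\|_{n+k,D}\,\|g\|^r$. Letting $j\to\infty$ proves the theorem.\qed

\appendix

\section{Appendix}

We prove lemma \ref{lem:csp}, in the notation of section \ref{sec:hecke}. Let $\widehat G$ be the Hausdorff
completion of $G_\Q$ for the topology in which the arithmetic subgroups form a basis of neighborhoods of the
identity. It contains the profinite completion of $G_\Z$ as an open subgroup. By strong approximation, the natural
homomorphism $\pi$ from $\widehat G$ to the finite adelic group $\bG(\mathbb A_f)$ is open and surjective. Its kernel
$\mathcal C$ is an extension of the congruence kernel of $\bG$ by a quotient of the finite kernel of $G\to\bG(\R)$.

The group $\bG$ arises by restriction of scalars from an absolutely almost simple, simply connected group, of rank at
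least two over a number field. For such groups Raghunathan \cite{Rag} proved that the congruence kernel is central,
and hence finite; see also \cite[theorem 2]{PR}. Thus $\mathcal C$ is finite, which is all we shall use.

We choose a compact open subgroup $U\subset\widehat G$ with $U\cap\mathcal C=\{e\}$, whose inverse image $\G'$ in
$G_\Q$ lies in $\G\cap G_\Z$. After shrinking $U$ we have $\pi(U)=\prod_\ell J_\ell$, with $J_\ell\subset K_\ell$ open
and equal to $K_\ell$ for almost all $\ell$. Let $s:\prod_\ell J_\ell\to U$ be the inverse of $\pi|_U$. Given
$\lambda$, let $p$ be so large that $p>\#\mathcal C$, that $J_p=K_p$, and that $\bG$ and $\lambda$ have good reduction
at $p$. Put $J^p=\prod_{\ell\ne p}J_\ell$.

Away from $p$, the element $\lambda(p)$ lies in the compact group $\lambda(\prod_{\ell\ne p}\Z_\ell^*)$, so one of its
positive powers lies in $J^p$. Let $t_0\in G_\Q$ be a lift of that power. It normalizes
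\[
H\ =\ \mathbf M_\lambda(\Z_p)\times J^p\,,
\]
where $\mathbf M_\lambda$ is the centralizer of $\lambda$. The group $H$ is topologically finitely generated: its
first factor is a compact $p$-adic Lie group, and the finitely generated group $\G'$ is dense in the second. Hence
$\pi$ has only finitely many continuous homomorphic sections over $H$. Conjugation by $t_0$ permutes them, so a
positive power $t$ of $t_0$ fixes $s|_H$. Thus, for all $m\ge1$, the identity
\begin{equation}\label{section}
t^m\,s(x)\,t^{-m}\ =\ s(t^mx\,t^{-m})
\end{equation}
holds for $x\in H$.

It also holds when $x\in K_p$ is unipotent and $t^mxt^{-m}\in K_p$. To see this, call the two sides $y_1$ and $y_2$.
Then $y_1=c\,y_2$ with $c\in\mathcal C$, and $y_i^{p^j}\to e$ as $j\to\infty$. Conjugation by $y_2$ is a permutation
of $\mathcal C$ of $p$-power order, and is trivial because $p>\#\mathcal C$. It follows that $c^{p^j}\to e$, and so
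$c=e$.

Now suppose that $\gamma\in\G'$ and $t^m\gamma\,t^{-m}\in G_\Z$. In a $\Z_p$-basis which diagonalizes $\lambda$, the
matrix entries of $\gamma$ of negative $\lambda$-weight are divisible by $p$. Modulo $p$, therefore, $\gamma$ lies in
the parabolic subgroup defined by $\lambda$. Its $p$-component then lies in the open cell over $\Z_p$, and factors as
$\bar u\,z\,u$. Here $z\in\mathbf M_\lambda(\Z_p)$, and $u,\bar u\in K_p$ belong to the unipotent radicals of this
parabolic subgroup and of its opposite. Conjugation by $t^m$ keeps $z$, $u$ and the product $\bar u\,z\,u$ inside
$K_p$, hence also $\bar u$. Thus (\ref{section}) applies to $\bar u$, to $z$, to $u$, and to the component of $\gamma$
in $J^p$. Multiplying these four identities, we find that the image of $t^m\gamma\,t^{-m}$ in $\widehat G$ lies in
$U$. In other words, $t^m\gamma\,t^{-m}\in\G'$, as the lemma asserts.

\begin{thebibliography}{99}

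\bibitem{Av} V. Averbuch, {\em Remark on the definition of an automorphic form}, Compositio Math. {\bf 59} (1986),
3--13.

\bibitem{Borel} A. Borel, {\em Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem{BT} F. Bruhat and J. Tits, {\em Groupes r\'eductifs sur un corps local, I}, Publ. Math. IH\'ES {\bf 41}
(1972), 5--251.

\bibitem{GR} H. Garland and M. S. Raghunathan, {\em Fundamental domains for lattices in ($\R$-)rank 1 semisimple Lie
groups}, Ann. of Math. {\bf 92} (1970), 279--326.

\bibitem{GZ} H. Grobner and S. \v Zunar, {\em On the notion of the parabolic and the cuspidal support of
smooth-automorphic forms and smooth-automorphic representations}, arXiv:2108.06369.

\bibitem{Gross} B. H. Gross, {\em On the Satake isomorphism}, in: Galois representations in arithmetic algebraic
geometry, Cambridge Univ. Press, 1998, 223--237.

\bibitem{HC} Harish-Chandra, {\em Automorphic forms on semisimple Lie groups}, Lecture Notes in Math. {\bf 62},
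Springer, 1968.

\bibitem{KV} A. W. Knapp and D. A. Vogan, {\em Cohomological induction and unitary representations}, Princeton Univ.
Press, 1995.

\bibitem{Kostant} B. Kostant, {\em On the tensor product of a finite and an infinite dimensional representation},
J. Funct. Anal. {\bf 20} (1975), 257--285.

\bibitem{KO} B. Kr\"otz and E. Opdam, {\em Analysis on the crown domain}, Geom. Funct. Anal. {\bf 18} (2008),
1326--1421.

\bibitem{Margulis} G. A. Margulis, {\em Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{MiW} R. Miatello and N. R. Wallach, {\em Automorphic forms constructed from Whittaker vectors}, J. Funct.
Anal. {\bf 86} (1989), 411--487.

\bibitem{MS} S. D. Miller and W. Schmid, {\em On the rapid decay of cuspidal automorphic forms}, arXiv:1106.2149.

\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, {\em Spectral decomposition and Eisenstein series}, Cambridge Univ.
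Press, 1995.

\bibitem{PR} G. Prasad and A. S. Rapinchuk, {\em Developments on the congruence subgroup problem after the work of
Bass, Milnor and Serre}, arXiv:0809.1622.

\bibitem{Ragbook} M. S. Raghunathan, {\em Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Rag} M. S. Raghunathan, {\em On the congruence subgroup problem}, Publ. Math. IH\'ES {\bf 46} (1976),
107--161.

\end{thebibliography}

\end{document}
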